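\documentclass[11pt]{amsart}

\usepackage{parskip}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\BC{\mathbf{C}}
\newcommand\FC{\mathfrak{C}}
\newcommand\FB{\mathfrak{B}}
\newcommand\CS{\mathcal{S}}
\newcommand\CK{\mathcal{K}}
\newcommand\bv{\mathbf{v}}
\newcommand\bn{\mathbf{n}}
\newcommand\ext{\mathrm{d}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stable varifolds near classical cones of density 5/2]{A Short Proof of the Structure Theorem for Stable Codimension One Integral Varifolds near Classical Cones of Density 5/2}
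\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Minter's multi-valued regularity theorem for stable codimension one integral varifolds which have no triple junctions and lie close to a stationary cone made of five half-hyperplanes. We obtain $C^{1,1/2}$ estimates in place of the original $C^{1,\alpha}$ estimates.

The proof uses one blow-up, which treats all such cones at once. The quantity that decays is the supremum of the flatness over all smaller balls centred at points of density at least $5/2$, and this makes Simon's $L^2$ estimates unnecessary. Boundary regularity of the two-valued harmonic limit is proved directly, so no fine blow-ups are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $\epsilon$-regularity theorem says that a stationary integral varifold which is weakly close to a given cone is a $C^{1,\alpha}$ perturbation of it. W.~Allard (\cite{allard}) proved such a theorem for a multiplicity one plane, and L.~Simon (\cite{simoncyl}) for three multiplicity one half-planes meeting along an axis. When the cone has higher multiplicity, nearby varifolds may have branch points, and a multiple half-plane may split into distinct ones at a small scale. P.~Minter (\cite{minter}) overcame both difficulties for stable hypersurfaces near cones made of five half-hyperplanes. Our purpose is to give a short proof of his theorem.

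Let $n\geq 2$. For $U\subset\R^{n+1}$ open, let $\CS(U)$ be the class of integral $n$-varifolds $V$ in $U$ such that:
\begin{enumerate}
\item[$(\CS1)$] $V$ is stationary in $U$;
\item[$(\CS2)$] the stability inequality $\int_{\reg V}|A|^2\zeta^2\leq\int_{\reg V}|\nabla\zeta|^2$ holds for $\zeta\in C^1_c(B\cap\reg V)$, whenever $B\subset U$ is a ball in which the singular set has dimension at most $n-7$ (is empty, if $n\leq 6$);
\item[$(\CS3)$] $V$ has no triple junction, that is, no point about which it is a sum of three multiplicity one $C^{1,\alpha}$ hypersurfaces with a common $C^{1,\alpha}$ boundary.
\end{enumerate}
The class $\CS_2$ of \cite{MW,minter} consists of the $V\in\CS(B_2)$ of finite mass with $0\in\spt\|V\|$.

Write $X=(x,y)\in\R^2\times\R^{n-1}$ and $L=\{x=0\}$. Let $\BC_0=\sum_{i=1}^Nq_i|H_i|$ be a stationary cone with $\sum_iq_i=5$, where $H_i=\{(tw_i,y):t\geq0\}$ for distinct unit vectors $w_i\in\R^2$. Stationarity means $\sum_iq_iw_i=0$, and forces $q_i\in\{1,2\}$. Let $\nu_i$ be $w_i$ rotated by $\pi/2$. The graph of a function $u(t,y)$ over $H_i$ consists of the points $(tw_i+u(t,y)\nu_i,y)$. We write $\bv(u)$ for the associated varifold, with the values of $u$ counted with multiplicity.

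\begin{thmx}\label{thm:A}
There is $\epsilon=\epsilon(\BC_0)>0$ with the following property. Let $V\in\CS_2$ satisfy
\begin{equation}\label{E:hyp}
\|V\|(B_1)\leq(3-\tfrac18)\omega_n,\qquad E^2:=\int_{B_1}\dist^2(X,\spt\|\BC_0\|)\,\ext\|V\|<\epsilon .
\end{equation}
If $\spt\|\BC_0\|$ contains a hyperplane, assume also that
\begin{equation}\label{E:lower}
2^n\|V\|(B_{1/2})\geq(2+\tfrac18)\omega_n .
\end{equation}
Then there are $\gamma\in C^{1,1/2}(\overline{B^{n-1}_{1/2}};\R^2)$ and, for each $i$, a $q_i$-valued $C^{1,1/2}$ function $u_i$ on the closure of $\Omega_i:=\{(t,y):|y|<\frac12,\ \gamma(y)\cdot w_i<t<\frac12\}$, such that:
\begin{enumerate}
\item[(i)] $\bv(u_i)$ is stationary in the cylinder over $\Omega_i$;
\item[(ii)] all values of $u_i$ at $(\gamma(y)\cdot w_i,y)$ equal $\gamma(y)\cdot\nu_i$, so that the graphs have the common boundary $\graph\gamma=\{(\gamma(y),y)\}$;
\item[(iii)] $V=\sum_i\bv(u_i)$ in $B_{1/2}$;
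\item[(iv)] $\{\Theta_V\geq\frac52\}\cap B_{1/2}=\{\Theta_V=\frac52\}\cap B_{1/2}=\graph\gamma\cap B_{1/2}$.
\end{enumerate}
Moreover $|\gamma|_{1,1/2}+\sum_i|u_i|_{1,1/2;\overline\Omega_i}\leq CE$, where $C=C(n)$. In particular, $V$ has a unique tangent cone at each point of its support in $B_{1/2}$, and the set in \textnormal{(iv)} is a connected $(n-1)$-dimensional $C^{1,1/2}$ submanifold.
\end{thmx}

To recover the form of \cite[Theorem A]{minter}, take $\gamma_i=(\gamma\cdot w_i)w_i$ and $b_i=(\gamma\cdot\nu_i)\nu_i$, and restrict to $B_{1/2}$. The exponent there is some $\alpha(n)<1/2$. Uniqueness of tangent cones is deduced there from (i)--(iv), so it concerns $B_{1/2}$, although $B_1$ is printed.

\textbf{Remark:} In \cite{minter} the lower mass bound is imposed on $B_1$ instead of $B_{1/2}$. This needs correcting when $\spt\|\BC_0\|$ contains a hyperplane $P$. Indeed, let $V=|P|+m|P'|$, where $P'$ is a hyperplane perpendicular to $P$ which cuts $B_1$ in a disc of radius $(3/(2m))^{1/n}$. Then $V\in\CS_2$, $\|V\|(B_1)=\frac52\omega_n$, and $E\to0$ as $m\to\infty$, but $V=|P|$ in $B_{1/2}$. The correction loses nothing: for small $\epsilon$, any $V$ which satisfies the conclusions of \cite[Theorem A]{minter} also satisfies \eqref{E:lower}.

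\subsection{Overview of Earlier Work on Classical Cones}

Simon's method (\cite{simoncyl}) is to prove decay of the $L^2$ distance to a cone by a blow-up argument. Weighted $L^2$ estimates, derived from the monotonicity formula, prevent this distance from concentrating at the axis. N.~Wickramasekera (\cite{wick}) extended the method to higher multiplicity, and introduced the fine blow-up for cones whose half-hyperplanes nearly coincide.

The proof in \cite{minter} builds on both works, and is an induction on the number of double half-hyperplanes. It uses coarse, fine and ultra fine blow-ups, each finer one supplying an $\epsilon$-regularity property for the one before. Boundary regularity of the blow-ups then comes from the Hardt--Simon inequality and the Campanato theory of \cite{mintercamp}. Cones of density $Q+\frac12$ are treated in \cite{minterQ}. Related excess decay theorems for area minimisers appear in \cite{DHMSS,DMS,fleschler}, and classical cones are studied for stable immersions with small singular set in \cite{MX,WZ}.

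\subsection{The Present Work}

We use the regularity theory at points of density below $\frac52$, recalled in Section \ref{sec:known}, which is also the starting point of \cite{minter}. We use no result of \cite{minter}, \cite{mintercamp} or \cite{minterQ}. The simplification comes from two changes.

The first is the choice of excess. A compactness argument shows that, at \emph{every} point of density $\geq\frac52$ and \emph{every} small scale, $V$ is close in Hausdorff distance to some cone of five half-hyperplanes. We let $\mu$ be the supremum of these scale-invariant distances over all such balls inside a given ball, and prove that $\mu$ decays. The best cone moves by at most $C\mu$ from one dyadic scale to the next. So a blow-up normalised by $\mu$ has gradient $O(|\log t|)$ at distance $t$ from the axis. This gives non-concentration and the boundary values at once.

The second is Lemma \ref{lemma:boundary}. If $\pm h$ is a two-valued harmonic function which vanishes on $\{t=0\}$, we regard $t$ as the radius in $\R^3$. Then $|D(h/t)|$ is subharmonic, and the boundary becomes a removable set of codimension three. Hence $h/t$ is Lipschitz. Since this needs no further information from the varifolds, the finer blow-ups and the induction both disappear.

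Several ingredients are borrowed. The parity argument in Lemma \ref{lemma:gaps} and the derivation of a Neumann condition from the first variation follow \cite{simoncyl} and \cite{minter}. The propagation of flatness to all scales goes back to E.~R.~Reifenberg (\cite{reifenberg}); see G.~David (\cite{david}) for singular cones. Improving a supremum over all smaller balls is a familiar device for harmonic maps (\cite{CWY}) and for Schauder estimates (\cite{simonschauder}). The alternative in Lemma \ref{lemma:sheets} is an elementary form of the one behind the fine blow-up of \cite{wick}. Interior subharmonicity of the squared gradient of a two-valued harmonic function is used in \cite[Lemma 2.1]{SW}.

\section{Notation and Preliminaries}

\subsection{Basic Notation}

The constants $C,c>0$ depend only on $n$. For a varifold $V$ we write $M=\spt\|V\|$ and $\Sigma=\{\Theta_V\geq\frac52\}$, and similarly $M_k,\Sigma_k$ for $V_k$. We use freely the following facts about stationary integral varifolds (see \cite{simongmt}): the monotonicity formula, the compactness and constancy theorems, upper semi-continuity of density, and local Hausdorff convergence of supports. The points of maximal density of a stationary cone $\BC$ form a subspace $S(\BC)$, its \emph{spine}, along which $\BC$ is invariant.

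For two-valued functions we follow \cite[Section 1]{SW}. If $u$ is a real two-valued $C^1$ function, its ordered values $u^-\leq u^+$ are locally Lipschitz, and $Du=\{Du^-,Du^+\}$ almost everywhere. The seminorm $[Du]_{1/2}$ refers to the usual distance between unordered pairs. We write $\CK_u$ for the set where the two values agree and the two gradients agree. On a ball disjoint from $\CK_u$, $u$ is a pair of $C^1$ functions. If $\bv(u)$ is stationary, these are smooth solutions of the minimal surface equation.

\subsection{Regularity Results below Density 5/2}\label{sec:known}

\begin{theorem}\label{thm:known}
In \textnormal{(a)--(c)}, let $V\in\CS(B_2)$ be sufficiently close, as a varifold, to the cone named.
\begin{enumerate}
\item[(a)] \textnormal{(\cite{allard}; \cite[Theorems A and C]{MW}, \cite{SW}.)} For $q|P|$, with $P$ a hyperplane and $q\in\{1,2\}$: in $B_{1/2}$, $V$ is the graph of a $q$-valued function $u$ over $P$ with $|u|_{1,1/2}^2\leq C\int_{B_1}\dist^2(X,P)\,\ext\|V\|$.
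\item[(b)] \textnormal{(\cite[Theorem C]{MW}.)} For a sum of two distinct hyperplanes: in $B_{1/2}$, $V$ is a sum of two smooth hypersurfaces which meet transversely.
\item[(c)] \textnormal{(\cite{simoncyl}.)} For a stationary sum of three half-hyperplanes: $V$ would have a triple junction, so there is no such $V$.
\item[(d)] \textnormal{(\cite{SW}.)} If $u$ is a two-valued $C^{1,1/2}$ function on a ball in $\R^n$ with stationary graph, then either its two values agree everywhere or $\dim\CK_u\leq n-2$.
\item[(e)] \textnormal{(\cite{almgren}.)} The points of a stationary integral $n$-varifold at which every tangent cone has spine of dimension $\leq n-2$ form a set of dimension $\leq n-2$.
\end{enumerate}
\end{theorem}

A cone of density $<\frac52$ with spine of dimension $\geq n-1$ consists of two, three or four half-hyperplanes. Four unit vectors in $\R^2$ with zero sum form two antipodal pairs, so the cone is one of those in (a)--(c). We therefore have:

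\begin{corollary}\label{cor:low}
Let $V\in\CS(U)$. Outside a set of dimension $\leq n-2$, each point of $M\setminus\Sigma$ has a neighbourhood in which $V$ is a smooth hypersurface of multiplicity one or two, or a sum of two transverse smooth hypersurfaces.
\end{corollary}

We also need (a) in the following form. There is $\epsilon_0=\epsilon_0(n)>0$ such that, if $u$ is a one- or two-valued $C^1$ function on $B^n_{2\rho}$ with stationary graph, $\ell$ is affine, and $|Du|$, $|D\ell|$ and $\hat E:=\rho^{-1-n/2}\|u-\ell\|_{L^2(B^n_{2\rho})}$ are at most $\epsilon_0$, then
\begin{equation}\label{E:interior}
\sup_{B^n_\rho}|Du-D\ell|+\rho^{1/2}[Du]_{1/2;B^n_\rho}\leq C\hat E .
\end{equation}
Indeed, $\bv(u)$ satisfies $(\CS2)$ because the vertical component of its normal is a positive Jacobi field, and $(\CS3)$ because its densities are integers. So we may apply (a) over $\graph\ell$, on a cover by smaller balls, and change the base plane. The change is harmless: up to a constant factor, $[Du]_{1/2}\leq K$ says that the tangent planes in any ambient ball of radius $r$ can be covered by two sets of diameter $Kr^{1/2}$. (For the converse direction, follow each tangent plane continuously above a segment.)

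\subsection{Cones of Density 5/2}

Let $\FC$ be the compact set of stationary cones $\BC=\sum_{j=1}^5|H_j|$, where the $H_j$ are half-hyperplanes bounded by a common $(n-1)$-dimensional subspace. We call the $H_j$ \emph{pages}. From now on we list them with repetition, so that a \emph{double page} appears as $H_j=H_{j+1}$. If $S(\BC)=L$, we define $w_j,\nu_j$ as before, and $\sum_jw_j=0$. Five unit vectors with zero sum cannot all be parallel, so by compactness
\begin{equation}\label{E:span}
\sum_{j=1}^5(\xi\cdot\nu_j)^2\geq c|\xi|^2\qquad\text{for all }\xi\in\R^2 .
\end{equation}
By part (a) of the next lemma, we may use the same symbol for a cone in $\FC$ and for its support.

\begin{lemma}\label{lemma:conv}
Let $\BC\in\FC$.
\begin{enumerate}
\item[(a)] If $\BC'\in\FC$ and $\spt\|\BC'\|\subset\spt\|\BC\|$, then $\BC'=\BC$.
\item[(b)] Let $V_k\in\CS(B_1)$ satisfy $0\in M_k$, $\|V_k\|(B_1)\leq(3-\frac18)\omega_n$ and $\int_{B_1}\dist^2(X,\BC)\,\ext\|V_k\|\to0$. If the $V_k$ satisfy \eqref{E:lower}, or if $\BC$ contains no hyperplane, then $V_k\to\BC$ as varifolds in $B_1$.
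\end{enumerate}
\end{lemma}

\begin{proof}
(a) The spines agree. The cone $\BC'$ has at least three distinct directions, and these occur in $\BC$. Remove three such directions from both lists. The two remaining pairs have the same sum. If this sum is non-zero, it determines the pair. If it is zero, the pairs are $\pm w'$ and $\pm w$, and the three removed vectors have zero sum, so no two of them are antipodal. One of $\pm w'$ is then not among them, and must be one of $\pm w$.

(b) By the constancy theorem, any subsequential limit is a stationary sum of $m$ half-hyperplanes contained in $\BC$, where $2\leq m\leq5$. If \eqref{E:lower} holds, then $m=5$. If $\BC$ contains no hyperplane, then $m\neq2,4$, and $m\neq3$ by Theorem \ref{thm:known}(c). Now apply (a).
\end{proof}

By monotonicity, \eqref{E:lower} holds whenever $0\in\Sigma$. Let $d(\BC,\BC')$ be the Hausdorff distance between $\BC\cap B_1$ and $\BC'\cap B_1$. By (a) and compactness, convergence in $(\FC,d)$ is the same as convergence of the five pages, suitably labelled.

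\subsection{The Maximal Flatness}

\begin{defn}
Let $V\in\CS(U)$. We call $V$ \emph{admissible} in a ball $B\subset U$ if $\|V\|(B_s(Z))\leq\frac{11}4\omega_ns^n$ whenever $Z\in\Sigma$ and $B_s(Z)\subset B$. For $Z\in\Sigma$, $B_s(Z)\subset U$ and $\BC\in\FC$, put
$$d(Z,s;\BC):=\frac1s\max\Big\{\sup_{M\cap B_s(Z)}\dist(\cdot,Z+\BC),\ \sup_{(Z+\BC)\cap B_s(Z)}\dist(\cdot,M)\Big\}.$$
The \emph{flatness} and the \emph{maximal flatness} of $V$ are
$$e(Z,s):=\min_{\BC\in\FC}d(Z,s;\BC),\qquad\mu(Z,\rho):=\sup\{e(Z',s):Z'\in\Sigma,\ B_s(Z')\subset B_\rho(Z)\}.$$
A cone which attains the minimum is called \emph{optimal} at $(Z,s)$.
\end{defn}

Clearly $d(Z,s';\BC)\leq(s/s')\,d(Z,s;\BC)$ for $s'\leq s$. Nearest point projection onto a cone does not increase the distance to its vertex, so also $d(Z,s;\BC')\leq d(Z,s;\BC)+d(\BC,\BC')$.

\begin{lemma}\label{lemma:compare}
Let $Z,Z'\in\Sigma$ with $|Z-Z'|\leq s/16$, and put $a=d(Z,s;\BC)+d(Z',s;\BC')$. Then
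$$s^{-1}\dist(Z'-Z,S(\BC))+d(\BC,\BC')\leq Ca.$$
\end{lemma}

\begin{proof}
Take $Z=0$, $s=1$, $S(\BC)=L$, and write $Z'=(\xi,\zeta)$. A nearest point of $M$ to a point of $B_{1/4}$ lies in $B_{1/2}$. Hence, in $B_{1/4}$, each of $\BC$ and $Z'+\BC'$ lies within distance $a$ of the other.

Let $X=(x,\zeta)\in\BC$ with $|x|\leq|\xi|$, and let $X'$ be a nearest point of $Z'+\BC'$. The segment $[Z',X']$ lies in $(Z'+\BC')\cap B_{1/4}$, so $[Z',X]$ lies within $2a$ of $\BC$. Thus each triangle in $\R^2$ with vertices $0,\xi,|\xi|w_j$ lies within $2a$ of five rays, and has area at most $40a|\xi|$. By \eqref{E:span} one of these triangles has area at least $c|\xi|^2$. Therefore $|\xi|\leq Ca$. It follows that $Z'+\BC$ and $Z'+\BC'$ are within $Ca$ of each other in $B_{1/8}(Z')$, which gives $d(\BC,\BC')\leq Ca$.
\end{proof}

\subsection{Density Gaps and Flatness at All Scales}

\begin{lemma}\label{lemma:gaps}
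Let $V_k\in\CS(B_1)$ converge to $\BC\in\FC$, with $S(\BC)=L$, and let $r,\tau>0$ satisfy $r^2+\tau^2<1$. For large $k$, every disc $D_y=\{|x|\leq\tau\}\times\{y\}$ with $|y|\leq r$ meets $\Sigma_k$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:known}(a), for large $k$ each circle $\partial D_y$ meets $V_k$ transversely in five points, counted with multiplicity. Suppose some $D_y$ misses the closed set $\Sigma_k$. Then this is so for an open set of $y$, and for almost all of these $y$ the disc also misses the exceptional set in Corollary \ref{cor:low}. Away from these two sets, discard the multiplicity two components of $V_k$. What remains is a smooth, properly immersed hypersurface. By Sard's theorem we may choose $y$ so that the preimage of $D_y$ in it is a compact $1$-manifold, whose boundary is the preimage of $\partial D_y$. Each discarded point of $\partial D_y$ counted twice, so this boundary has an odd number of points. That is impossible.
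\end{proof}

\begin{lemma}\label{lemma:persist}
There is $\eta_0=\eta_0(n)>0$ such that for each $\eta>0$ there is $\delta\in(0,\frac14)$ with the following property. If $V\in\CS(B_1)$, $0\in\Sigma$, $\|V\|(B_1)\leq(\frac52+\delta)\omega_n$ and $e(0,1)\leq\eta_0$, then $e(0,\frac12)\leq\eta$.
\end{lemma}

\begin{proof}
By compactness of $\FC$ and Lemmas \ref{lemma:conv} and \ref{lemma:gaps}, we can choose $\eta_0$ so that, for any such $V$, the projection of $\Sigma\cap B_{1/2}$ onto some $(n-1)$-dimensional subspace covers the ball of radius $\frac14$ there.

Suppose the lemma fails for some $\eta$, along a sequence $V_k$ with $\delta_k\to0$. A subsequence converges to some $V_*$ with $\Theta_{V_*}(0)\geq\frac52$ and $\|V_*\|(B_1)\leq\frac52\omega_n$. By monotonicity, $V_*$ is a cone of density $\frac52$. Its spine contains every limit of points of $\Sigma_k\cap B_{1/2}$, so it has dimension at least $n-1$. As $\frac52$ is not an integer, $V_*\in\FC$. Convergence of the supports now gives $e(0,\frac12)\to0$ along the subsequence, a contradiction.
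\end{proof}

\section{Boundary Regularity for the Linear Problem}

Write $p=(t,y)\in\R\times\R^{n-1}$ and $B_r^+=B^n_r\cap\{t>0\}$.

\begin{defn}
A locally Lipschitz function $h\geq0$ is a \emph{harmonic modulus} if each point $p$ of its domain satisfies one of the following:
\begin{enumerate}
\item[(1)] near $p$, $h=|\varphi|$ for a harmonic function $\varphi$;
\item[(2)] $h(p)=0$, and $\|Dh\|_{L^\infty(B_r(p))}\to0$ as $r\to0$.
\end{enumerate}
\end{defn}

This is the case if $\pm h$ is a two-valued $C^1$ harmonic function in the sense of \cite{SW}.

\begin{lemma}\label{lemma:boundary}
Let $h\in C^0(\overline{B_1^+})$ vanish on $\{t=0\}$ and be a harmonic modulus in $B_1^+$. Then, for every $a\in\R$,
$$\Lip\big(h/t;\,B^+_{1/8}\big)\leq C\|h-at\|_{W^{1,1}(B^+_{1/4})}.$$
\end{lemma}

\begin{proof}
The function $h$ has the local sub-mean value property at each point, so it is subharmonic. Compare it with the harmonic function in $B_1^+$ which is $0$ on the flat boundary and $\sup h$ on the curved boundary. This shows that $h/t$ is bounded on $B^+_{3/4}$.

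For $(z,y)\in\R^3\times\R^{n-1}$ put $f(z,y)=h(|z|,y)/|z|$, and let $\Gamma=\{z=0\}$. For the rest of the proof, $B_r$ denotes a ball in $\R^{n+2}$. If $\varphi(t,y)$ is harmonic, then so is $\varphi(|z|,y)/|z|$. So near a point of type (1), $f$ is the modulus of a harmonic function, and we let $g$ be the length of the gradient of that function. At all other points we put $g=0$. Then $g=|Df|$ almost everywhere. Off $\Gamma$, both $f$ and $g$ are continuous and have the local sub-mean value property, so both are subharmonic, and $\Delta f^2\geq2g^2$ weakly. We claim that $g$ is subharmonic across $\Gamma$.

Since $f^2$ is bounded and $\Gamma$ has codimension three, $f^2$ extends to a subharmonic function on $B_{3/4}$. Its mean $m(Y,\rho)$ over $\partial B_\rho(Y)$ is bounded and increasing in $\rho$, and
$$\rho^{-n}\int_{B_\rho(Y)}g^2\leq C\big(m(Y,2\rho)-m(Y,\rho)\big)\qquad\text{for }Y\in\Gamma\cap B_{1/2},\ \rho<\tfrac18 .$$
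The right side is bounded, and tends to $0$ with $\rho$ for each $Y$. Take $\rho=2\delta$ and integrate in $Y$. By Fubini's theorem and dominated convergence, $\int_{T_\delta}g^2=o(\delta)$, where $T_\delta=B_{1/4}\cap\{|z|<\delta\}$. Since $|T_\delta|\leq C\delta^3$, the Cauchy--Schwarz inequality gives $\int_{T_\delta}g=o(\delta^2)$.

Let $\chi_\delta(z)=\chi(z/\delta)$, where $\chi\geq0$ is smooth, vanishes near $0$, and equals $1$ for $|z|\geq1$. For $0\leq\psi\in C^\infty_c(B_{1/4})$ we have
$$0\leq\int g\,\Delta(\chi_\delta\psi)=\int g\chi_\delta\Delta\psi+O(\delta^{-2})\int_{T_\delta}g\ \longrightarrow\ \int g\,\Delta\psi ,$$
which proves the claim. By the mean value inequality,
$$\sup_{B_{1/8}\setminus\Gamma}g\leq C\int_{B_{1/4}}g=C\int_{B^+_{1/4}}t^2\Big|D\Big(\frac{h-at}{t}\Big)\Big|\leq C\|h-at\|_{W^{1,1}(B^+_{1/4})}.\qedhere$$
\end{proof}

\begin{prop}\label{prop:linear}
Let $\nu_1,\dots,\nu_5$ be the normals of a cone in $\FC$ with spine $L$. Suppose that $v_1,\dots,v_5\in C^0(\overline{B_1^+})\cap W^{1,2}(B_1^+)$ satisfy:
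\begin{enumerate}
\item[$(\FB1)$] $v_j(0,y)=\kappa(y)\cdot\nu_j$, for an $\R^2$-valued function $\kappa$ with $\kappa(0)=0$;
\item[$(\FB2)$] on a simple page, $v_j$ is harmonic; on a double page, $v_j+v_{j+1}$ is harmonic, and either $v_{j+1}-v_j$ is harmonic or $v_{j+1}-v_j+at$ is a harmonic modulus for some $a\geq0$;
\item[$(\FB3)$] $F:=\sum_jv_j\nu_j$ satisfies $\int_{B_1^+}DF\cdot D\phi=0$ for all $\phi\in C^\infty_c(B^n_1)$.
\end{enumerate}
Then there are a linear map $A:\R^{n-1}\to\R^2$ and numbers $b_j$ with $\sum_jb_j\nu_j=0$ such that
$$|A|+|b_j|+\sup_{p\in B^+_{1/8}}|p|^{-2}\,|v_j(p)-Ay\cdot\nu_j-b_jt|\leq C\|v\|_{W^{1,2}(B_1^+)} .$$
\end{prop}

\begin{proof}
Normalise so that $\|v\|_{W^{1,2}}=1$. By $(\FB3)$, the even reflection of $F$ is harmonic in $B^n_1$. Using \eqref{E:span}, set $\tilde\kappa=(\sum_j\nu_j\otimes\nu_j)^{-1}F$. This function is harmonic and even in $t$, and it equals $\kappa$ on $\{t=0\}$. So $\tilde\kappa=Ay+O(|p|^2)$.

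The functions $\tilde v_j=v_j-\tilde\kappa\cdot\nu_j$ vanish on $\{t=0\}$, still satisfy $(\FB2)$, and have $\sum_j\tilde v_j\nu_j=0$. Apply odd reflection to the harmonic functions in $(\FB2)$, and Lemma \ref{lemma:boundary} to the harmonic moduli. This gives $\Lip(\tilde v_j/t;B^+_{1/8})\leq C$, whatever the value of $a$. With the $L^2$ bound it also gives $|\tilde v_j/t|\leq C$ there. Take $b_j=\lim_{p\to0}\tilde v_j/t$.
\end{proof}

\section{The Blow-Up and the Decay of Flatness}

\subsection{Graphical Representation}

Let $\BC\in\FC$ have spine $L$. Fix $\beta=\beta(\BC)\in(0,\frac1{10})$ so small that the wedges $W_j=\{(tw_j+z\nu_j,y):|z|<\beta t\}$ about distinct pages are disjoint, and $\dist(\cdot,\BC)=|z|$ on $W_j$.

By \emph{sheets} we mean functions $u_1,\dots,u_5$, with the graph of $u_j$ taken over $H_j$, of the following kind. On a simple page, $u_j$ is $C^1$ with stationary graph. On a double page, $u_j\leq u_{j+1}$ are the ordered values of a two-valued $C^1$ function with stationary graph. We write $[Du]_{1/2}$ for the largest of the seminorms of these one- and two-valued gradients. Bounds on an individual $Du_j$ are meant almost everywhere. Put
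$$T=\{(x,y):\tfrac1{10}<|x|<\tfrac12,\ |y|<\tfrac12\},\qquad R=\{(t,y):\tfrac1{20}<t<\tfrac12,\ |y|<\tfrac12\}.$$

\begin{lemma}\label{lemma:sheets}
There is $\eta=\eta(\BC)>0$ such that the following holds. Let $V$ be admissible in $B_1$ with $0\in\Sigma$, and let $\BC'\in\FC$ satisfy $d(\BC,\BC')\leq\eta$ and $\delta:=d(0,1;\BC')\leq\eta$. Then there are sheets $u_j$ on $R$ whose graphs sum to $V$ in $T$, and in the part of each wedge lying over $R$. If $\ell_j$ are the sheets of $\BC'$, which are linear, then
$$\max_j\sup_R\big(|u_j-\ell_j|+|Du_j-D\ell_j|\big)+[Du]_{1/2;R}\leq C\delta .$$
\end{lemma}

\begin{proof}
Let $R'=\{\frac1{40}\leq t\leq\frac35,\ |y|\leq\frac35\}$. By Lemma \ref{lemma:conv} and Theorem \ref{thm:known}(a), for small $\eta$ the sheets exist on a neighbourhood of $R'$, and they and their gradients are as small as we please. Fix a page and $p\in R'$. The set of values $u_j(p)$ and the set of values $\ell_j(p)$ attached to that page are within Hausdorff distance $2\delta$. Each set has at most two elements. Comparing their minima and their maxima gives $|u_j-\ell_j|\leq2\delta$ on $R'$ for every $j$.

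On a simple page we now apply \eqref{E:interior}. On a double page, the linear function $\ell_{j+1}-\ell_j$ vanishes on the projection of $S(\BC')$, which is close to $\{t=0\}$. So its gradient and its maximum on $R'$ are at most $Cb$, where $b$ is its minimum on $R'$. If $b>4\delta$, the two sheets are disjoint, and we apply \eqref{E:interior} to each. If $b\leq4\delta$, both are within $C\delta$ of $\ell_j$, and we apply \eqref{E:interior} to the two-valued function.
\end{proof}

\subsection{The Decay Estimate}

\begin{prop}\label{prop:decay}
There is $C_0=C_0(n)$ such that for each $\theta\in(0,\frac1{20})$ there is $\eta=\eta(n,\theta)>0$ with the following property. If $V$ is admissible in $B_{100}$, $0\in\Sigma$ and $\mu(0,100)\leq\eta$, then
$$e(0,\theta)\leq C_0\theta\,\mu(0,100).$$
\end{prop}

\begin{proof}
Fix $\theta$, and let $V_k$ be admissible in $B_{100}$, with $0\in\Sigma_k$ and $0<\mu_k:=\mu(0,100)\to0$. It suffices to show that, along a subsequence, $e(0,\theta)\leq(C\theta+o(1))\mu_k$. Write $\Lambda(s)=1+|\log s|$.

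\textbf{Step 1: One cone for all scales.} Let $\BC_k$ be optimal at $(0,64)$. After rotating and passing to a subsequence, $S(\BC_k)=L$ and $\BC_k\to\BC\in\FC$. By Lemma \ref{lemma:conv}, $V_k\to\BC$ in $B_{64}$. Let $Z=(\xi,y)\in\Sigma_k\cap B_4$. Lemma \ref{lemma:compare} shows that $|\xi|\leq C\mu_k$, and that an optimal cone at $(Z,64)$ is within $C\mu_k$ of $\BC_k$. It also shows that optimal cones at $(Z,s)$ and $(Z,s')$ are within $C\mu_k$ of each other when $s/2\leq s'\leq s\leq64$. Summing over dyadic scales,
\begin{equation}\label{E:log}
d(Z,s;\BC_k)\leq C\mu_k\Lambda(s)\qquad\text{for }0<s\leq64 .
\end{equation}
The right side tends to $0$ uniformly for $s\geq\mu_k$. By Lemma \ref{lemma:gaps}, for each $|y|\leq2$ we may choose a point $Z_k(y)=(\mu_k\kappa_k(y),y)\in\Sigma_k\cap B_4$, with $\kappa_k(0)=0$. We have just seen that $|\kappa_k|\leq C$.

\textbf{Step 2: Construction of the blow-up.} Let $w_j,\nu_j,\beta$ belong to $\BC$. The sheets of $\BC_k$ are $\lambda_{k,j}t$, with $\lambda_{k,j}\to0$, and we denote its directions by $w_{k,j}$. Fix $K\geq1$ such that $|\kappa_k|\leq\beta K/10$ for all $k$, and let $G_k=\{K\mu_k<t<2,\ |y|<2\}$.

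For $(t,y)\in G_k$, apply Lemma \ref{lemma:sheets} with centre $Z_k(y)$, scale $4t$ and $\BC'=\BC_k$. The resulting graphs agree on overlaps, since each describes the points of $M_k$ with $|z|<\beta t/2$. We obtain sheets $u_{k,j}$ on $G_k$, whose graphs sum to $V_k$ in $B_1\cap\{|x|>2K\mu_k\}$. Put $v_{k,j}=(u_{k,j}-\lambda_{k,j}t)/\mu_k$. The lemma and \eqref{E:log} give
\begin{equation}\label{E:bounds}
\big|v_{k,j}(t,y)-\kappa_k(y)\cdot(\nu_j-\lambda_{k,j}w_j)\big|\leq Ct\Lambda(t),\qquad|Dv_{k,j}|\leq C\Lambda(t).
\end{equation}
They also bound $\mu_k^{-1}[Du_k]_{1/2}$ locally in $\{t>0\}$. Note that $\sup_{G_k}|Du_{k,j}|\to0$.

Along a subsequence, $v_{k,j}\to v_j$ locally uniformly in $\{0<t<2,\ |y|<2\}$, and the gradients converge locally weakly. Taking $t$ small in \eqref{E:bounds} and using \eqref{E:span}, we see that $(\kappa_k)$ is uniformly Cauchy on $\{|y|\leq1\}$. Its limit $\kappa$ satisfies $|v_j(t,y)-\kappa(y)\cdot\nu_j|\leq Ct\Lambda(t)$. Hence $v_j\in C^0(\overline{B_1^+})$, $\|v\|_{W^{1,2}(B_1^+)}\leq C$, and $(\FB1)$ holds.

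\textbf{Step 3: Property $(\FB2)$.} Locally uniformly in $\{t>0\}$,
$$\frac{Du_{k,j}}{\sqrt{1+|Du_{k,j}|^2}}=\text{const}+\mu_kDv_{k,j}+o(\mu_k).$$
By stationarity, the sum of the left sides over the sheets of a page is divergence free. So the sum of the $v_j$ over a page is harmonic.

On a double page, we may assume that $a_k:=(\lambda_{k,j+1}-\lambda_{k,j})/\mu_k\to a\in[0,\infty]$. Let
$$h_k:=(u_{k,j+1}-u_{k,j})/\mu_k=v_{k,j+1}-v_{k,j}+a_kt .$$
If $a=\infty$, the two sheets are eventually disjoint over each compact set. Each is then stationary, and $v_j,v_{j+1}$ are both harmonic.

If $a<\infty$, then $h_k\to h:=v_{j+1}-v_j+at$. The functions $|Dh_k|$ are locally bounded in $C^{0,1/2}$, so a subsequence converges locally uniformly to a continuous $g\geq|Dh|$. A point where $h=g=0$ is of type (2). Any other point is the centre of a fixed ball which misses $\CK_{u_k}$ for large $k$. There $h_k=|\varphi_k|$, where $\mu_k\varphi_k$ is the difference of two solutions of the minimal surface equation whose gradients tend to $0$. The $\varphi_k$ are bounded in $C^1$ and solve divergence form equations whose coefficients tend uniformly to the identity. A subsequence therefore converges to a harmonic function, and the point is of type (1). So $h$ is a harmonic modulus.

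\textbf{Step 4: Property $(\FB3)$.} Since $DF\in L^2$, by approximation we may assume that $\phi$ is independent of $t$ for $|t|$ small. Then $\Phi(x,y)=\phi(|x|,y)$ is smooth. Let $\pi$ be the projection onto $\R^2$. The first variation formula, applied to $\Phi e_1$ and $\Phi e_2$, gives
\begin{equation}\label{E:first}
\int\pi(\nabla^{V_k}\Phi)\,\ext\|V_k\|=0 .
\end{equation}
The part of $V_k$ in $B_1$ which is not on the sheets lies in $\{|x|\leq2K\mu_k\}$. There $D\Phi\in L$, so $|\pi(\nabla^{V_k}\Phi)|\leq|D\Phi||\bn^L|$, where $\bn^L$ is the component of the unit normal along $L$. We cover this region by $O(\mu_k^{1-n})$ balls of radius $4K\mu_k$ centred at points $Z_k(y)$. By \eqref{E:log} and Lemma \ref{lemma:conv}, the rescalings of $V_k$ by $8K\mu_k$ about any sequence of such centres converge to $\BC$, on which $\bn^L=0$. So the balls contribute $o(\mu_k^n)$ each, uniformly, and $o(\mu_k)$ in total.

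On the graph of $u=u_{k,j}$, the function $\Phi$ becomes $\psi=\phi(\sqrt{t^2+u^2},y)$, and $D\psi\to D\phi$ uniformly. With $J=\sqrt{1+|Du|^2}$, this graph contributes to \eqref{E:first} the integral over $G_k$ of
$$\Big(J\psi_t-\frac{u_t\,Du\cdot D\psi}{J}\Big)w_j+\frac{Du\cdot D\psi}{J}\,\nu_j .$$
Regard this as a function of $Du$. At $Du=(\lambda_{k,j},0)$ it equals $\psi_tw_{k,j}$, and its derivative at $Du=0$ is $P\mapsto(P\cdot D\psi)\nu_j$. By \eqref{E:bounds} it therefore equals
$$\psi_t\,w_{k,j}+\mu_k(Dv_{k,j}\cdot D\phi)\,\nu_j+o(\mu_k)\Lambda(t).$$
Now $\int_{G_k}\psi_t=-\int\phi(0,y)\,\ext y$ for every $j$, and $\sum_jw_{k,j}=0$. So the first terms cancel when we sum over $j$. Divide \eqref{E:first} by $\mu_k$ and let $k\to\infty$. Since $\Lambda$ is integrable, we obtain $(\FB3)$.

\textbf{Step 5: The new cone.} Let $A,b_j$ be given by Proposition \ref{prop:linear}. Turn each $w_{k,j}$ through the angle $\mu_kb_j$. As $\sum_jb_j\nu_j=0$, the new vectors have sum $o(\mu_k)$. By \eqref{E:span} the sum is a submersion as a function of the five angles, so changing these by $o(\mu_k)$ makes it zero. To the resulting cone apply the rotation $\exp(\mu_kO)$, where $O(x,y)=(Ay,-A^Tx)$. This gives $\BC_k'\in\FC$ with $d(\BC_k,\BC_k')\leq(C+o(1))\mu_k$. On bounded sets, its spine and its sheets are
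$$x=\mu_kAy+o(\mu_k),\qquad\lambda_{k,j}t+\mu_k(Ay\cdot\nu_j+b_jt)+o(\mu_k).$$

Let $X=(x,y)\in B_\theta$ lie in one of $M_k$ and $\BC_k'$. We claim that its distance from the other is at most $(C\theta^2+o(1))\mu_k$. If $|x|\geq\theta^3$, this follows from Proposition \ref{prop:linear} and the locally uniform convergence of $v_{k,j}$. If $|x|<\theta^3$, let $Z=Z_k(y)$, so that $X\in B_{2\theta^3}(Z)$ for large $k$. Proposition \ref{prop:linear} and \eqref{E:span} give $|\kappa(y)-Ay|\leq C\theta^2$. Hence $Z+\BC_k'$ is a translate of $\BC_k'$ by a vector of length at most $(C\theta^2+o(1))\mu_k$. By \eqref{E:log}, $M_k$ and $Z+\BC_k'$ are within $C\mu_k\theta^3\Lambda(\theta^3)\leq C\theta^2\mu_k$ of each other in $B_{4\theta^3}(Z)$. This proves the claim, and so $d(0,\theta;\BC_k')\leq(C\theta+o(1))\mu_k$.
\end{proof}

\begin{corollary}\label{cor:decay}
There is $\eta_1=\eta_1(n)>0$ such that the following holds. If $V$ is admissible in $B_\rho(Z)$, $Z\in\Sigma$ and $\mu(Z,\rho)\leq\eta_1$, then $V$ has a unique tangent cone $\BC_Z$ at $Z$. It belongs to $\FC$, and
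\begin{equation}\label{E:decay}
d(Z,s;\BC_Z)\leq C(s/\rho)^{1/2}\mu(Z,\rho)\qquad\text{for }0<s\leq\rho .
\end{equation}
\end{corollary}

\begin{proof}
Fix $\theta=\theta(n)$ so that $C_0\theta\leq\vartheta^{1/2}$, where $\vartheta=\theta/100$, and let $\eta_1=\eta(n,\theta)$. If $Z'\in\Sigma$ and $B_s(Z')\subset B_{\vartheta\rho}(Z)$, then $B_{s/\vartheta}(Z')\subset B_\rho(Z)$. Proposition \ref{prop:decay}, applied in $B_{s/\vartheta}(Z')$, gives $e(Z',s)\leq\vartheta^{1/2}\mu(Z,\rho)$. Taking the supremum,
$$\mu(Z,\vartheta\rho)\leq\vartheta^{1/2}\mu(Z,\rho).$$
Iteration gives $e(Z,s)\leq C(s/\rho)^{1/2}\mu(Z,\rho)$. By Lemma \ref{lemma:compare}, optimal cones at dyadic scales converge geometrically to some $\BC_Z\in\FC$, which satisfies \eqref{E:decay}. It is the unique tangent cone by Lemma \ref{lemma:conv}.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
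Let $w_j,\nu_j,\beta$ belong to $\BC_0$. We choose $\eta>0$ in terms of $\BC_0$, then $\delta$ from Lemma \ref{lemma:persist}, and then $\epsilon$. A quantity is called \emph{small} if it tends to $0$ with $\eta$, for fixed $\BC_0$.

\textbf{Step 1: The maximal flatness is small.} By Lemma \ref{lemma:conv}, $V$ is as close to $\BC_0$ as we please once $\epsilon$ is small enough. Using monotonicity, Theorem \ref{thm:known}(a) and Lemma \ref{lemma:gaps}, we may assume that:
\begin{itemize}
\item $\|V\|(B_s(Z))\leq(\frac52+\delta)\omega_ns^n$ whenever $Z\in\Sigma$ and $B_s(Z)\subset B_{15/16}$, so that $V$ is admissible in $B_{15/16}$;
\item every $Z\in\Sigma\cap B_{7/8}$ has $\dist(Z,L)\leq\eta$ and $d(Z,\frac1{16};\BC_0)\leq\eta$;
\item for each $|y|\leq\frac9{16}$ there is a point $Z(y)=(\gamma(y),y)\in\Sigma$ with $|\gamma(y)|\leq\eta$;
\item in $\{\frac1{200}<|x|<\frac58,\ |y|<\frac58\}$, $V$ is given by sheets with $C^1$ norm at most $\eta$.
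\end{itemize}
Applying Lemma \ref{lemma:persist} at successive dyadic scales gives $e(Z,s)\leq2\eta$ for all $Z\in\Sigma\cap B_{7/8}$ and $s\leq\frac1{16}$. So $\mu(Z,\frac1{16})\leq2\eta$ for $Z\in\Sigma\cap B_{13/16}$. At these points, Corollary \ref{cor:decay} gives $\Theta_V(Z)=\frac52$, and \eqref{E:decay} holds for all $\rho\leq\frac1{16}$. Lemma \ref{lemma:compare} gives $d(\BC_Z,\BC_0)\leq C\eta$.

\textbf{Step 2: The common boundary.} Let $Z,Z'\in\Sigma\cap B_{13/16}$ with $16|Z-Z'|\leq\rho\leq\frac1{16}$. By \eqref{E:decay} and Lemma \ref{lemma:compare}, with $s=16|Z-Z'|$,
\begin{equation}\label{E:spine}
\dist(Z'-Z,S(\BC_Z))\leq C\rho^{-1/2}\big(\mu(Z,\rho)+\mu(Z',\rho)\big)|Z-Z'|^{3/2}.
\end{equation}
The spine $S(\BC_Z)$ makes a small angle with $L$. Taking $\rho=\frac1{16}$, we see that $Z(y)$ is the only point of $\Sigma\cap B_{13/16}$ in its slice $\R^2\times\{y\}$, and that $\gamma$ is differentiable with $D\gamma$ small. Moreover \eqref{E:spine} bounds the first order Taylor remainder of $\gamma$ uniformly. So $\gamma$ is $C^{1,1/2}$, and $[D\gamma]_{1/2}$ is locally bounded by $C\rho^{-1/2}\sup_Z\mu(Z,\rho)$, the supremum being over nearby $Z\in\Sigma$.

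\textbf{Step 3: The sheets.} Put $\Omega_j(r)=\{|y|<r,\ \gamma(y)\cdot w_j<t<r\}$. For $p=(t,y)$ in this set, let $\tau(p)=t-\gamma(y)\cdot w_j$. Apply Lemma \ref{lemma:sheets} with $\BC=\BC_0$ and $\BC'=\BC_{Z(y)}$, at every centre $Z(y)$ and every scale $s\leq\frac1{16}$. The copies of $T$ cover the set $\{0<|x-\gamma(y)|<\frac1{32}\}$. Since $D\gamma$ is small, the graphs agree on overlaps: each describes the points of $M$ with $|z-\gamma(y)\cdot\nu_j|<\beta\tau/2$.

Together with the outer sheets of Step 1, this gives sheets $u_j$ on $\Omega_j(\frac9{16})$. They have small gradient, they have boundary values $\gamma\cdot\nu_j$ on $\{\tau=0\}$, and their graphs sum to $V$ in $\{|x|<\frac9{16},\ |y|<\frac9{16}\}$. Graphs over distinct pages meet only along $\graph\gamma$. Grouping the sheets by page proves (i)--(iv).

Next let $|y_0|+2\rho\leq\frac9{16}$ with $\rho\leq\frac1{16}$, and put $p_0=(\gamma(y_0)\cdot w_j,y_0)$. We claim that
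\begin{equation}\label{E:holder}
[Du]_{1/2;\,\Omega_j(9/16)\cap B^n_{\rho/100}(p_0)}\leq C\Xi,\qquad\text{where }\Xi:=\rho^{-1/2}\mu(Z(y_0),\rho).
\end{equation}
Let $P_j(y)$ be the gradient of the $j$th sheet of $\BC_{Z(y)}$, and let $R(y,s)=(\gamma(y)\cdot w_j,y)+sR$. If $|y-y_0|\leq\rho/100$, then $\mu(Z(y),\rho/2)\leq\mu(Z(y_0),\rho)$. So for $s\leq\rho/2$, Lemma \ref{lemma:sheets} and \eqref{E:decay} give
$$|Du_j-P_j(y)|\leq C\Xi s^{1/2}\ \text{ on }R(y,s),\qquad[Du]_{1/2;R(y,s)}\leq C\Xi .$$
Take $p=(t,y)$ and $p'=(t',y')$ in the set in \eqref{E:holder}, with $\tau(p)\geq\tau(p')$. If $|p-p'|\leq\tau(p)/2$, both lie in $R(y,4\tau(p))$, and the second bound applies. Otherwise the first bound shows that $Du_j(p)$ and $Du_j(p')$ are within $C\Xi|p-p'|^{1/2}$ of $P_j(y)$ and $P_j(y')$ respectively. It gives the same estimate for $|P_j(y)-P_j(y')|$, because $R(y,s)$ and $R(y',s)$ overlap when $s=4|p-p'|$. This proves \eqref{E:holder}, and with it $C^{1,1/2}$ regularity up to the boundary.

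\textbf{Step 4: The $L^2$ bound.} Let $K=2/\beta$. Fix $y$ and write $\xi=\gamma(y)$. We take $\eta$ so small that $K|\xi|$ and $K|Du_j|$ are small. For $t\geq K|\xi|$ the graph of $u_j$ lies in $W_j$, so $|u_j|$ is the distance from $\BC_0$. For $t\leq2K|\xi|$, $|u_j-\xi\cdot\nu_j|$ is at most a small multiple of $|\xi|$. By \eqref{E:span},
$$\sum_j\int_{\xi\cdot w_j}^{K|\xi|}u_j^2\,\ext t\leq CK|\xi|^3\leq C\sum_j\int_{K|\xi|}^{2K|\xi|}u_j^2\,\ext t .$$
The constants do not depend on $K$. Integrating in $y$ gives $\|u_j\|_{L^2(\Omega_j(9/16))}\leq CE$.

\textbf{Step 5: The $C^{1,1/2}$ bound.} Let $m(r)=\max_j\|Du_j\|_{L^\infty(\Omega_j(r))}\leq1$. Fix $\frac12\leq r<r'\leq\frac9{16}$ and put $\rho=(r'-r)/4$. By (ii) and \eqref{E:span}, $|D\gamma|\leq Cm(r')$ on $\{|y|<r'\}$. So we may use $\BC_0$ as a competitor in each ball, and obtain
\begin{equation}\label{E:mu}
\mu(Z(y),\rho)\leq Cm(r')\qquad\text{for }|y|\leq r .
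\end{equation}
Let $\sigma\in(0,10^{-3})$ and $p\in\Omega_j(r)$. If $\tau(p)\geq4\sigma\rho$, then \eqref{E:interior} with $\ell=0$, and Step 4, give $|Du(p)|\leq C(\sigma\rho)^{-1-n/2}E$. (This is trivial when $\hat E>\epsilon_0$.) If $\tau(p)<4\sigma\rho$, we compare $p$ with the point of the same slice where $\tau=4\sigma\rho$, using \eqref{E:holder} and \eqref{E:mu}. Altogether
$$m(r)\leq C\sigma^{1/2}m(r')+C\big(\sigma(r'-r)\big)^{-1-n/2}E .$$
Choose $\sigma=\sigma(n)$ with $C\sigma^{1/2}\leq2^{-n-2}$, and iterate along the radii $\frac9{16}-2^{-l}$, $l\geq5$. This gives $m(\frac{17}{32})\leq CE$.

With Step 4 it follows that $|u_j|\leq CE$ on $\Omega_j(\frac{17}{32})$. Then (ii) and \eqref{E:span} give $|\gamma|+|D\gamma|\leq CE$ on $\{|y|<\frac{17}{32}\}$. By \eqref{E:mu}, $\mu(Z(y),\frac1{256})\leq CE$ for $|y|\leq\frac{33}{64}$. So \eqref{E:spine} bounds $[D\gamma]_{1/2}$ by $CE$, and \eqref{E:holder} does the same for $[Du]_{1/2}$ within a fixed distance of $\{\tau=0\}$. On the rest of $\Omega_j(\frac12)$ we use \eqref{E:interior}. This proves the estimate in the theorem.

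Finally, tangent cones are unique on $\Sigma$ by Corollary \ref{cor:decay}, and off $\Sigma$ because $V$ is locally a one- or two-valued $C^1$ graph. The function $|y|^2+|\gamma(y)|^2$ is less than $\frac14$ for $|y|\leq\frac14$, and increases along rays for $|y|\geq\frac14$. Hence $\graph\gamma\cap B_{1/2}$ is connected.
\end{proof}

\section{Concluding Remarks and Future Questions}

Theorem \ref{thm:A} shows that one may take $\alpha=\frac12$, as asked in \cite[(Q1)]{minter}.

Lemma \ref{lemma:boundary} also gives the local boundary regularity for two-valued harmonic functions asked for in \cite[(Q3)]{minter}. Indeed, let $\pm h$ be such a function, with $h$ as in the lemma and $\|h\|_{L^2}\leq1$. Caccioppoli's inequality and the lemma show that, near $0$, $|Dh-(b(y),0)|\leq Ct$, where $b$ is the Lipschitz trace of $h/t$. On $B^n_{t/2}(t,y)$, either $h$ is positive and so harmonic, or $h\leq Ct^2$. Interior estimates, classical in the first case and from \cite{SW} in the second, bound the $C^{0,1/2}$ seminorm of $\pm Dh$ on $B^n_{t/4}(t,y)$. The argument for \eqref{E:holder} then shows that $\pm h$ is $C^{1,1/2}$ up to the boundary near $0$.

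We do not decide whether branch points can accumulate on $\graph\gamma$, which is the subject of \cite[(Q2), (Q4)]{minter}. It would also be interesting to adapt the proof to the cones of density $Q+\frac12$ in \cite{minterQ}. Lemmas \ref{lemma:conv}, \ref{lemma:boundary} and \ref{lemma:sheets} all use that no page has multiplicity above two, and would need replacements.

\end{document}
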